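\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Blow-up Dichotomy for\\ Semilinear Fractional Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laister and Sier\.z\k{e}ga which characterises, by an
integral test and by a scalar ordinary differential equation, the sources for which every positive
solution of a fractional semilinear heat equation blows up. The central step is reduced to
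differentiating one explicit Lyapunov function, and the scaling hypothesis of the original theorem
is not needed. A separate argument shows that convexity of the source can be dropped as well.
\end{abstract}

\section{Introduction}

This paper concerns non-negative solutions of
\begin{equation}\label{pde}
u_t=-(-\Delta)^{\alpha/2}u+f(u),\qquad u(0)=\phi\in L^\infty(\R^n),
\end{equation}
where $0<\alpha\le 2$. We write $k=n/\alpha$ throughout, and consider the following conditions on
the source:
\begin{itemize}
\item[\textbf{(M)}] $f\colon[0,\infty)\to[0,\infty)$ is non-decreasing and locally Lipschitz, with
$f(0)=0$;
\item[\textbf{(B)}] $\displaystyle\int_1^\infty\frac{\mathrm{d}u}{f(u)}<\infty$;
\item[\textbf{(C)}] $f$ is convex;
\item[\textbf{(S)}] for some $c_0,\mu_0>0$ and some positive function $g$ with
$\int_{\mu_0}^\infty \mathrm{d}\mu/g(\mu)<\infty$, one has $f(\lambda\mu)\ge g(\mu)f(\lambda)$
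whenever $\mu\ge\mu_0$ and $0<\lambda\mu<c_0$.
\end{itemize}
Under all four, Laister and Sier\.z\k{e}ga \cite[Theorem 5.2]{LS} proved the equivalence of three
statements: that every non-trivial, non-negative solution of \eqref{pde} blows up in finite time;
that the same is true of every solution of
\begin{equation}\label{ode}
x'=f(x)-\frac{k}{t}\,x,\qquad x(t_0)=x_0>0,\quad t_0>0;
\end{equation}
and that
\begin{equation}\label{test}
\int_0^1\frac{f(u)}{u^{2+1/k}}\dee u=\infty .
\end{equation}
We give a shorter, self-contained proof, which makes no use of \textbf{(S)}.

The subject goes back to Fujita \cite{Fuj}, who found for $\alpha=2$ and $f(u)=u^p$ that all
positive solutions blow up if $1<p<1+2/n$, while some are global if $p>1+2/n$. Blow-up at the
critical exponent is due to Hayakawa \cite{Hay} for $n\le2$ and to Sugitani \cite{Sug} in general.
Sugitani also treated fractional diffusion, and convex sources lying above a multiple of
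$u^{1+\alpha/n}$ near zero. The test \eqref{test} appears, for $\alpha=2$, in the work of Kobayashi,
Sirao and Tanaka \cite{KST}. They did not assume convexity, but required a scaling condition more
restrictive than \textbf{(S)}. A Dini condition of the same kind governs the damped wave equation
\cite{EGR}. More recently, Meglioli and Punzo \cite{MP} have obtained semigroup criteria on metric
measure spaces, including blow-up for the critical power, and Chen, Chen, Hauer and Wang \cite{CCHW}
have proved an analogous dichotomy for the logarithmic Laplacian without convexity. We are not aware
of an earlier proof of the theorem of \cite{LS} that avoids \textbf{(S)} or \textbf{(C)}.

The difficulty in the theorem is to show that \eqref{test} prevents a solution of \eqref{ode} from
decaying to zero. In \cite{LS} this is done by showing that such a solution would be monotone, then
that $t^kx(t)$ would tend to infinity, and finally by using \textbf{(S)} to separate variables. Our
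main observation is that all three steps can be replaced by the identity
\begin{equation}\label{lyap}
\frac{\mathrm{d}}{\mathrm{d}t}\left(\frac{k^2}{t\,x^{1/k}}
+\int_{x}^{x_0}\frac{f(u)}{u^{2+1/k}}\dee u\right)=-\frac{f(x)^2}{x^{2+1/k}},
\end{equation}
which holds along solutions of \eqref{ode} for any continuous $f$.

We keep the cycle of three implications used in \cite{LS}, and the other two implications are
shortened forms of known arguments. To pass from the ODE to the PDE we use Sugitani's average
against the heat kernel, as in \cite[Section 3]{LS}, but without a preliminary pointwise lower bound
on the solution or a shift in time. For global existence we use twice the linear solution as a
supersolution, as in \cite[Section 5]{LS}. Taking a heat kernel as the datum, an idea of Fujita,
removes the need to split the time interval.

Sections~\ref{sec:ode}, \ref{sec:pde} and \ref{sec:global} prove one implication each, and together
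give the dichotomy, Theorem~\ref{thm:dich}. Section~\ref{sec:nonconvex}, which is not needed for that
theorem, removes \textbf{(C)} too and so answers the question raised in \cite[Section 6]{LS}.
Section~\ref{sec:end} contains some closing remarks.

\section{Blow-up of the Scalar ODE}\label{sec:ode}

Under \textbf{(M)}, a solution of \eqref{ode} satisfies $(t^kx)'=t^kf(x)\ge0$. It therefore stays
positive, and is either global or blows up in finite time.

\begin{definition}
The ODE \eqref{ode} has the \emph{blow-up property} if no choice of $x_0,t_0>0$ gives a global
solution.
\end{definition}

\begin{theorem}\label{thm:ode}
If $f$ satisfies \textbf{(M)}, \textbf{(B)} and \eqref{test}, then the ODE \eqref{ode} has the
blow-up property.
\end{theorem}

\begin{proof}
Suppose that $x$ is a global solution. By \eqref{ode},
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac{k^2}{t\,x^{1/k}}=-\frac{kf(x)}{t\,x^{1+1/k}},
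\qquad
\frac{\mathrm{d}}{\mathrm{d}t}\int_x^{x_0}\frac{f(u)}{u^{2+1/k}}\dee u
=\frac{kf(x)}{t\,x^{1+1/k}}-\frac{f(x)^2}{x^{2+1/k}} .
\]
Adding these gives \eqref{lyap}. Hence
\[
\int_{x(t)}^{x_0}\frac{f(u)}{u^{2+1/k}}\dee u\le\frac{k^2}{t_0\,x_0^{1/k}}\qquad(t\ge t_0),
\]
and so, by \eqref{test}, there is an $\eps>0$ such that $x(t)\ge\eps$ for all $t\ge t_0$.

By \textbf{(M)} and \eqref{test}, $f>0$ on $(0,\infty)$, so $A=\int_{\eps/2}^\infty\mathrm{d}u/f(u)$
is finite by \textbf{(B)}. As $f$ is non-decreasing,
$x/f(x)\le2\int_{x/2}^x\mathrm{d}u/f(u)\le 2A$. Thus $x'\ge f(x)/2$ for
$t\ge t_1=\max\{t_0,4kA\}$, and
\[
\frac{t-t_1}{2}\le\int_{x(t_1)}^{x(t)}\frac{\mathrm{d}u}{f(u)}\le A\qquad(t\ge t_1),
\]
which is impossible.
\end{proof}

\section{Blow-up of the PDE}\label{sec:pde}

Let $S(t)\phi=K(\cdot,t)*\phi$ be the fractional heat semigroup. We use the following classical
facts (see \cite[pp.\ 46--47]{Sug}): each $K(\cdot,t)$ is a probability density,
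$K(\cdot,t)*K(\cdot,s)=K(\cdot,t+s)$, and
\begin{equation}\label{kernel}
K(y,t)=t^{-k}P\big(t^{-1/\alpha}|y|\big),\qquad
P\colon[0,\infty)\to(0,\infty)\ \text{continuous and non-increasing}.
\end{equation}
As usual, \eqref{pde} is understood in the integral form
\begin{equation}\label{duhamel}
u(t)=S(t)\phi+\int_0^tS(t-s)f(u(s))\dee s .
\end{equation}
For $f$ satisfying \textbf{(M)} and $0\le\phi\in L^\infty(\R^n)$, the contraction mapping theorem
gives a unique non-negative solution on a maximal interval $[0,T_\phi)$. It is continuous for $t>0$
and bounded on $\R^n\times[0,T]$ for each $T<T_\phi$, and it is unbounded if $T_\phi<\infty$.

\begin{definition}
The PDE \eqref{pde} has the \emph{blow-up property} if $T_\phi<\infty$ whenever
$0\le\phi\in L^\infty(\R^n)$ and $\phi\ne0$.
\end{definition}

Our comparison arguments rest on the following consequence of \textbf{(M)}: on each bounded subset
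of $[0,\infty)$ there is a $\Lambda$ such that
\begin{equation}\label{lip}
f(a)-f(a')\le\Lambda\,(a-a')_+ .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $f$ satisfy \textbf{(M)}. Suppose there are constants $b,\kappa>0$ and a measurable, locally
bounded function $z\colon[1,\infty)\to[0,\infty)$ such that
\begin{equation}\label{ineq}
t^kz(t)\ge b+\kappa\int_1^ts^kf(z(s))\dee s\qquad(t\ge1).
\end{equation}
Then the solution of \eqref{ode} with $t_0=\kappa$ and $x_0=b$ is global.
\end{lemma}

\begin{proof}
The function $\xi(t)=x(\kappa t)$ satisfies $(t^k\xi)'=\kappa t^kf(\xi)$ and $\xi(1)=b$, which is
\eqref{ineq} with equality. Subtracting and using \eqref{lip}, we find that $d=t^k(\xi-z)_+$ obeys
$d(t)\le\kappa\Lambda\int_1^td(s)\dee s$ on any interval $[1,T]$ on which $\xi$ exists. By
Gronwall's inequality $\xi\le z$, so $\xi$ cannot blow up.
\end{proof}

\begin{theorem}\label{thm:pde}
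Let $f$ satisfy \textbf{(M)} and \textbf{(C)}. If the ODE \eqref{ode} has the blow-up property, then
so does the PDE \eqref{pde}.
\end{theorem}

\begin{proof}
Suppose that $u$ is a global solution with $\phi\ne0$, and let
$z(t)=\int K(y,t)u(y,t)\dee y\le\|u(t)\|_\infty$. Integrating \eqref{duhamel} against $K(\cdot,t)$
gives
\[
z(t)=\int K(y,2t)\phi(y)\dee y+\int_0^t\!\!\int K(y,2t-s)f(u(y,s))\dee y\dee s .
\]
By \eqref{kernel}, $t^kK(y,t)$ is non-decreasing in $t$. So for $1\le s\le t$ we have
$(2t)^kK(y,2t)\ge K(y,1)$ and $(2t)^kK(y,2t-s)\ge s^kK(y,s)$. Jensen's inequality now yields
\[
(2t)^kz(t)\ge\int K(y,1)\phi(y)\dee y+\int_1^ts^kf(z(s))\dee s\qquad(t\ge1).
\]
This is \eqref{ineq} with $\kappa=2^{-k}$ and some $b>0$. By Lemma~\ref{lem:comp}, the ODE has a
global solution.
\end{proof}

\section{Global Existence}\label{sec:global}

It remains to produce one global solution of the PDE when the integral in \eqref{test} converges.

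\begin{theorem}\label{thm:global}
If $f$ satisfies \textbf{(M)} and \eqref{test} fails, then $T_\phi=\infty$ for
$\phi=K(\cdot,\tau)/P(0)$ and all large $\tau$.
\end{theorem}

\begin{proof}
For $t\ge1$ let $h(t)=2\int_0^{4t^{-k}}f(v)v^{-2}\dee v$. Since $f$ is non-decreasing,
\[
f(a)\le 2a\int_a^{2a}\frac{f(v)}{v^2}\dee v\le h(t)\,a\qquad\text{for }0<a\le2t^{-k}.
\]
By Tonelli's theorem, $\int_1^\infty h(t)\dee t\le2\int_0^4(4/v)^{1/k}f(v)v^{-2}\dee v<\infty$. Take
any $\tau\ge1$ with $\int_\tau^\infty h(t)\dee t\le1/2$, and set $w(t)=2S(t)\phi$. By
\eqref{kernel}, $0<w(t)\le2(t+\tau)^{-k}$, so $f(w(s))\le h(s+\tau)w(s)$. As $S(t-s)w(s)=w(t)$, it
follows that
\[
S(t)\phi+\int_0^tS(t-s)f(w(s))\dee s\le\left(\frac12+\int_0^th(s+\tau)\dee s\right)w(t)\le w(t).
\]
Subtracting this from \eqref{duhamel} and using \eqref{lip}, we find that
$d(t)=\|(u(t)-w(t))_+\|_\infty$ obeys $d(t)\le\Lambda\int_0^td(s)\dee s$ on any $[0,T]$ with
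$T<T_\phi$. By Gronwall's inequality $u\le w\le2$, and hence $T_\phi=\infty$.
\end{proof}

This completes the proof of the theorem of \cite{LS}, with \textbf{(S)} omitted.

\begin{theorem}[Blow-up Dichotomy]\label{thm:dich}
For $f$ satisfying \textbf{(M)}, \textbf{(B)} and \textbf{(C)}, the following are equivalent:
\begin{enumerate}
\item[(a)] the PDE \eqref{pde} has the blow-up property;
\item[(b)] the ODE \eqref{ode} has the blow-up property;
\item[(c)] $\displaystyle\int_0^1\frac{f(u)}{u^{2+\alpha/n}}\dee u=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:ode}, \ref{thm:pde} and \ref{thm:global} give (c)$\Rightarrow$(b),
(b)$\Rightarrow$(a) and (a)$\Rightarrow$(c) respectively.
\end{proof}

\section{Non-convex Sources}\label{sec:nonconvex}

Convexity has been used only once, to obtain \eqref{ineq} from Jensen's inequality. We now derive
\eqref{ineq} from \textbf{(M)} alone, by replacing the average of $u$ with its minimum over a ball.
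Lower bounds for the semigroup acting on the characteristic function of a ball were used for
monotone sources in \cite{LRSV}, and an ODE comparison on a fixed ball is used in \cite{CCHW}. Here
the ball must grow with time. We enlarge it in dyadic jumps, and after each jump we wait long enough
for diffusion to fill the new ball.

Write $B_r=\{y\in\R^n:|y|\le r^{1/\alpha}\}$, and let $\chi_r$ be its characteristic function.

\begin{lemma}\label{lem:ball}
There is a $c=c(n,\alpha)>0$ such that, for all $r,\delta>0$,
\[
[S(\delta)\chi_r](x)\ge c\,\min\{1,r/\delta\}^k\qquad\text{whenever}\quad
\operatorname{dist}(x,B_r)\le(2\delta)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
The point of $B_r$ nearest to $x$ lies in a closed ball $D\subset B_r$ of radius
$\min\{r,\delta\}^{1/\alpha}$. For $y\in D$ we have $|x-y|\le(2^{1/\alpha}+2)\delta^{1/\alpha}$, so
$K(x-y,\delta)\ge\delta^{-k}P(2^{1/\alpha}+2)$. Now integrate over $D$, whose volume is
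$|B_1|\min\{r,\delta\}^k$.
\end{proof}

\begin{theorem}\label{thm:nonconvex}
Theorems~\ref{thm:pde} and \ref{thm:dich} remain true without \textbf{(C)}.
\end{theorem}

\begin{proof}
Let $u$ be a global solution with $\phi\ne0$. It suffices to find a function $z$ as in
Lemma~\ref{lem:comp}. For $t\ge1$ let $r(t)$ be the largest power of $2$ not exceeding $t$, and set
\[
\theta(t)=t+r(t),\qquad z(t)=\min_{x\in B_{r(t)}}u(x,\theta(t)).
\]
Then $z$ is locally bounded, and continuous on each interval $[2^j,2^{j+1})$. Fix $t\ge1$ and
$x\in B_{r(t)}$. Since $|x|\le\theta(t)^{1/\alpha}$ and $1\le\theta(t)\le2t$, \eqref{kernel} gives
\[
[S(\theta(t))\phi](x)\ge b\,t^{-k},\qquad b=2^{-k}\int P(1+|y|)\phi(y)\dee y>0 .
\]

Next let $1\le s<t$ and $\delta=\theta(t)-\theta(s)\in(0,2t)$. If $r(s)=r(t)$, then
$x\in B_{r(s)}$. Otherwise $\delta\ge r(t)-r(s)\ge r(t)/2$, so $|x|\le(2\delta)^{1/\alpha}$. In both
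cases Lemma~\ref{lem:ball} applies with $r=r(s)\ge s/2$. By monotonicity
$f(u(\theta(s)))\ge f(z(s))\chi_{r(s)}$, and therefore
\[
\big[S(\theta(t)-\theta(s))f(u(\theta(s)))\big](x)\ge c\left(\frac{s}{4t}\right)^kf(z(s)).
\]
The map $\theta$ is strictly increasing and is a translation on each $[2^j,2^{j+1})$, so it carries
$[1,t)$ onto a subset of $(0,\theta(t))$ and preserves measure. Restricting the time integral in
\eqref{duhamel} to this subset, we obtain
\[
u(x,\theta(t))\ge b\,t^{-k}+c\int_1^t\left(\frac{s}{4t}\right)^kf(z(s))\dee s .
\]
Minimising over $x\in B_{r(t)}$ gives \eqref{ineq} with $\kappa=4^{-k}c$.
\end{proof}

The next example shows that Theorem~\ref{thm:nonconvex} does not follow from the convex case by
comparison.

\begin{example}
Let $p=1+\alpha/n$ and $a_j=4^{-j^2}$ for $j\ge0$. Let $f$ be the continuous function which equals
$u^p$ for $u\ge1$ and, for each $j\ge1$, equals $a_j^p$ on $[a_j,a_{j-1}/2]$ and is affine on
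$[a_{j-1}/2,a_{j-1}]$. Its slopes on $(0,1)$ lie in $[0,2]$, so \textbf{(M)} and \textbf{(B)} hold.
Each interval $[a_j,2a_j]$ contributes $(1-2^{-p})/p$ to the integral in \eqref{test}, so
\eqref{pde} has the blow-up property.

However, for fixed $\mu\ge1$ we have $f(\mu a_j)=f(a_j)$ for all large $j$. This forces
$g(\mu)\le1$ in \textbf{(S)}, which therefore fails. Moreover, if $\tilde f$ is convex and
$0\le\tilde f\le f$, then $\tilde f(u)\le2a_j^p\,u/a_{j-1}$ on $[0,a_{j-1}/2]$. The interval
$[a_j/2,a_{j-1}/2]$ then contributes at most $2^p(p-1)^{-1}a_j/a_{j-1}$ to the integral in
\eqref{test} for $\tilde f$. These bounds are summable, so no such minorant of $f$ satisfies
\eqref{test}.
\end{example}

\section{Concluding remarks}\label{sec:end}

Condition \textbf{(B)} is itself necessary for either blow-up property. If it fails, the solution of
$v'=f(v)$, $v(0)=1$, is global, and it bounds the solutions of \eqref{pde} with $\phi\le1$ and
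(after a translation in time) those of \eqref{ode} with $x_0\le1$. Thus, for every $f$ satisfying
\textbf{(M)}, the PDE has the blow-up property if and only if the ODE does, and this happens exactly
when both \textbf{(B)} and \eqref{test} hold.

The identity \eqref{lyap} also indicates why \eqref{test} is the right condition. In terms of
$m=t^kx$, which plays the part of the mass of the solution, the first term of the Lyapunov function
is $k^2m^{-1/k}$. A solution can descend from $x_0$ to a level $\eps$ only if this term decreases by
at least $\int_\eps^{x_0}f(u)u^{-2-1/k}\dee u$. Since the term is positive, descent to zero is
impossible when the integral diverges.

\end{document}
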